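\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage[centertags]{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\Proof}{\noindent{\bf Proof.}\ }

\begin{document}
\title{A Short Proof of the Vanishing Criterion for the Average Entropy of Random Walk Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Xie and Zhao (arXiv 2016) determined when the range of a random walk on a countable group
has sublinear entropy: the walk is either recurrent or, up to isomorphism, a walk on $\Z$ with
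negative drift whose only negative step is $-1$. We give a short self-contained proof of their
theorem, with all four of its equivalent conditions. The main observation is that an unvisited
site rules out a step of the walk, and thereby carries a definite amount of information. The same
observation reduces their characterization of recurrence by weighted digraphs to a few lines. It
also shows that the condition on the tail $\sigma$-algebra in their theorem can be omitted.
\end{abstract}

\noindent{\tt Keywords:} random walk, range, entropy, recurrence, Green function

\noindent{\tt AMS subject classifications:} 60G50, 60B15, 94A17

\section{Introduction}

The set $R_n$ of sites that a random walk visits up to time $n$ has been studied since Dvoretzky
and Erd\H{o}s \cite{DE} proved a law of large numbers for its size. Its entropy was considered much
later. For the nearest-neighbour symmetric walk on $\Z^d$, Benjamini, Kozma, Yadin and Yehudayoff
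\cite{BKYY} showed that $H(R_n)$ has order $n/\log^2 n$ if $d=2$ and order $n$ if $d\ge3$. Windisch
\cite{W} treated uniformly transient and uniformly recurrent graphs. Chen, Xie and Zhao \cite{CXZ}
then characterized, in three ways, the walks on countable groups with $H(R_n)=o(n)$. They also
proved that a walk is recurrent exactly when its trace, with edges weighted by their numbers of
crossings, has entropy $o(n)$.

Our purpose is to prove these results more simply. The only earlier proof we know is that of
\cite{CXZ}, and we depart from it in four ways. First, the lower bound for $H(R_n)$ is obtained one
step at a time from the chain rule. This removes the estimate of $\Pb(R_n=A)$ by the boundary of
$A$, the decomposition of that boundary by first visits, the comparison with the entropy of the
reversed walk, and the accompanying case analysis. Second, the exceptional transient walks are
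identified by the maximum principle for the Green function, in place of an analysis of hitting
times. Third, the two long limiting arguments for conditional entropies in \cite{CXZ} are replaced
by the tracking of a single bit and by the fact that an integrable coboundary has mean zero.
Fourth, the theorem on traces needs no encoding or counting of digraphs.

Several ingredients come from earlier work. Expressing entropy increments through a tail
$\sigma$-algebra is the method of Derriennic \cite{D} and Ka\u{\i}manovich and Vershik \cite{KV},
adapted to ranges in \cite{CXZ}. From \cite{CXZ} we also keep the order of the implications, the use
of the Hewitt--Savage law, the identity (\ref{e:chain}), and the remark that a transient walk is
sure to visit at most one non-identity element of the support. The idea that unvisited neighbours
force entropy is due to \cite{BKYY}. The two-sided walk and the Green function were used by
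Deligiannidis, Gou\"ezel and Kosloff \cite{DGK} to study the F{\o}lner property of the range, where
the same exceptional walks on $\Z$ appear. The fact about coboundaries is familiar in ergodic
theory; see, e.g., \cite{LPP}.

\section{Settings and Main Results}

Fix a countable group $G$ with identity $e$, and a probability measure $\mu$ whose support generates
$G$ as a group. Let $(X_n)_{n\in\Z}$ be the coordinates on $(G^{\Z},\Pb=\mu^{\Z})$, and let $\theta$
be the shift, $X_n\circ\theta=X_{n+1}$. We write $H$ for Shannon entropy and assume throughout that
$0<H(X_1)<\infty$. In particular $\mu$ is not a point mass. Define $S_n$ for all $n\in\Z$ by $S_0=e$
and $S_n=S_{n-1}X_n$. The random walk is $S=(S_n)_{n\ge0}$; negative times serve only as a tool. Put
\[
R_n=\{S_0,\dots,S_n\},\qquad R_\infty=\{S_n:n\ge0\},\qquad R_{\Z}=\{S_n:n\in\Z\}.
\]
The trace $\Gamma_n$ is the weighted digraph on $R_n$ in which the edge $(x,y)$ has weight
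$\#\{0\le i<n:(S_i,S_{i+1})=(x,y)\}$. It determines $S_n$, because incoming minus outgoing weight is
the function $1_{\{S_n\}}-1_{\{e\}}$. Write $Z_n=(R_n,S_n)$ and
\[
\cG_n=\sigma(Z_k:k\ge n),\quad \cT_n=\sigma(\Gamma_k:k\ge n),\quad
\cG_\infty=\bigcap_n\cG_n,\quad \cT_\infty=\bigcap_n\cT_n .
\]
Then $\sigma(R_\infty)\subset\cG_\infty\subset\cT_\infty$. Let $\eps$ be the indicator of the event
that $S_n=e$ for some $n\ge1$. The walk is recurrent if $\eps=1$ a.s., and transient otherwise.

As usual, $H(Y|\cA)$ is the expected entropy of the conditional law of $Y$ given $\cA$. Note that
\begin{equation}\label{e:AB}
R_\infty=\{e\}\cup X_1(R_\infty\circ\theta),\qquad
X_1(R_\infty\circ\theta)=\begin{cases}R_\infty&\text{if }\eps=1,\\
R_\infty\setminus\{e\}&\text{if }\eps=0.\end{cases}
\end{equation}
So each of $R_\infty$ and $R_\infty\circ\theta$ has a discrete conditional law given the other, and
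both conditional entropies are at most $H(X_1,\eps)<\infty$.

The three theorems of this section are due to \cite{CXZ}, apart from the formula for $h_\Gamma$. The
first one defines the average entropies.

\begin{thm}\label{t:formula}
The limits $h_R(\mu)=\lim_n H(R_n)/n$ and $h_\Gamma(\mu)=\lim_n H(\Gamma_n)/n$ exist, and
\[
h_R(\mu)=H(X_1)-H(X_1,\eps\,|\,\cG_\infty),\qquad
h_\Gamma(\mu)=H(X_1)-H(X_1\,|\,\cT_\infty).
\]
\end{thm}

In the terminology of \cite{CXZ}, $S$ \emph{escapes to $-\infty$ without left jump} if there is
$a\in G$ of infinite order such that
\[
\supp\mu\subset\{a^{-1},e,a,a^2,\dots\}\qquad\text{and}\qquad\sum_{i\ge-1}i\,\mu(a^i)<0 .
\]
(The first condition is printed as an equality in \cite{CXZ}, but the inclusion is what is proved
and used there.) For such a walk we identify $G$ with $\Z$ and $a$ with $1$. The main theorem is
\cite[Theorem 2.3]{CXZ}.

\begin{thm}\label{t:main}
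Each of the following conditions implies the other three.
\begin{enumerate}
\item[{\rm(1)}] $h_R(\mu)=0$.
\item[{\rm(2)}] There is $x\in G$ with $\Pb(S_n=x\text{ for some }n\ge1)=1$.
\item[{\rm(3)}] $S$ is recurrent, or $S$ escapes to $-\infty$ without left jump.
\item[{\rm(4)}] $H(R_\infty\circ\theta\,|\,R_\infty)=H(R_\infty\,|\,R_\infty\circ\theta)$, and
$\cG_\infty=\sigma(R_\infty)$ modulo null sets.
\end{enumerate}
\end{thm}

For traces there are no exceptional walks \cite[Theorem 2.4]{CXZ}.

\begin{thm}\label{t:trace}
$h_\Gamma(\mu)=0$ holds precisely when $S$ is recurrent.
\end{thm}

Besides the Markov property, the strong law of large numbers and backward martingale convergence,
the proofs use two classical results (see \cite{Du}). The \emph{Hewitt--Savage law} says that an
event defined by an i.i.d.\ sequence, and invariant under finite permutations of that sequence, has
probability $0$ or $1$. The \emph{Chung--Fuchs theorem} says that a random walk on $\Z$ with
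integrable steps of mean zero is recurrent.

Sections \ref{s:formula}, \ref{s:main} and \ref{s:trace} prove the three theorems in turn. Section
\ref{s:related}, which is not needed for them, adds two conditions to Theorem \ref{t:main} and
recovers the remaining assertions of \cite[Theorems 2.1 and 2.2]{CXZ}.

\section{Proof of Theorem \ref{t:formula}}\label{s:formula}

We recall a standard fact: if $H(Y)<\infty$ and $\cA_n\downarrow\cA$, then
\begin{equation}\label{e:cont}
H(Y|\cA_n)\to H(Y|\cA).
\end{equation}
Indeed, with $\phi(t)=-t\ln t$, each term of $\sum_y\E\,\phi(\Pb(Y=y|\cA_n))$ converges by backward
martingale convergence, and is at most $\phi(\Pb(Y=y))$ by concavity.

\medskip
\noindent{\bf Proof of Theorem \ref{t:formula}.}
Let $\eps_n$ be the indicator of $e\in\{S_1,\dots,S_n\}$. Both $(X_1,Z_{n-1}\circ\theta)$ and
$(X_1,\eps_n,Z_n)$ carry the same information as $(X_1,\{S_1,\dots,S_n\},S_n)$. Equating their
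entropies, which are finite, gives
\[
H(Z_n)-H(Z_{n-1})=H(X_1)-H(X_1,\eps_n|Z_n)=H(X_1)-H(X_1,\eps_n|\cG_n).
\]
The second equality holds because $\cG_n=\sigma(Z_n,X_{n+1},X_{n+2},\dots)$, and these later steps
are independent of $X_1,\dots,X_n$. Replacing $\eps_n$ by $\eps$ changes the last term by at most
$H(\eps-\eps_n)$, which tends to $0$. By (\ref{e:cont}), the increments of $H(Z_n)$ converge to
$H(X_1)-H(X_1,\eps|\cG_\infty)$, and hence so does $H(Z_n)/n$. Since $S_n\in R_n$, we have
$0\le H(Z_n)-H(R_n)\le\ln(n+1)$. This proves the claim for $R_n$.

For traces no extra bit is needed. The pairs $(X_1,\Gamma_{n-1}\circ\theta)$ and $(X_1,\Gamma_n)$
determine each other, by a translation and a change of one unit in the weight of $(e,X_1)$. As
above,
\[
H(\Gamma_n)-H(\Gamma_{n-1})=H(X_1)-H(X_1|\cT_n)\to H(X_1)-H(X_1|\cT_\infty).
\]
\qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

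We begin with two elementary lemmas. The first measures the information gained by ruling out a
step. For $s\in\supp\mu$ put $c_s=-\ln(1-\mu(s))\in(0,\infty)$.

\begin{lem}\label{l:exclude}
Let $s\in\supp\mu$, let $\cA$ be a $\sigma$-algebra, and let $E\in\cA$ be an event on which
$X_k\ne s$. Then $H(X_k)-H(X_k|\cA)\ge c_s\Pb(E)$.
\end{lem}
\Proof
Let $\pi$ be the conditional law of $X_k$ given $\cA$. By Jensen's inequality,
\[
H(X_k)-H(X_k|\cA)=-\E\sum_{x\in\supp\pi}\pi(x)\ln\frac{\mu(x)}{\pi(x)}\ge-\E\ln\mu(\supp\pi).
\]
Now $\mu(\supp\pi)\le1$ always, and $\mu(\supp\pi)\le1-\mu(s)$ a.s.\ on $E$.
\qed

\begin{lem}\label{l:green}
Let $S$ be transient and put $F(y)=\Pb(y\in R_\infty)$. For every $y\ne e$,
\begin{gather}
F(y)=\sum_s\mu(s)F(s^{-1}y)=\sum_s\mu(s)F(ys^{-1}),\label{e:harm}\\
\Pb(y\notin R_{\Z})=(1-F(y))(1-F(y^{-1})).\label{e:prod}
\end{gather}
\end{lem}
\Proof
The Green function $g(y)=\sum_{n\ge0}\Pb(S_n=y)$ is finite, and $F=g/g(e)$ by the strong Markov
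property. Splitting $S_n$ at its first or at its last step gives (\ref{e:harm}). The random walk
$(S_{-n})_{n\ge0}$ is independent of $S$, and $S_{-n}$ has the law of $S_n^{-1}$. Its Green function
is therefore $y\mapsto g(y^{-1})$, so it visits $y$ with probability $F(y^{-1})$. This gives
(\ref{e:prod}).
\qed

\noindent{\bf Proof of Theorem \ref{t:main}.}
We go round the cycle of four implications.

\medskip
\noindent{\bf Part (1)$\Rightarrow$(2).}
If $S$ is recurrent, take $x=e$. Otherwise fix $s\in\supp\mu\setminus\{e\}$. For $1\le k\le n$, the
event $\{S_{k-1}s\notin R_n\}$ is determined by $R_n,X_1,\dots,X_{k-1}$, and it rules out $X_k=s$.
Its probability is at least $\Pb(s\notin R_{\Z})$, since $R_n\subset R_{\Z}$ and
$S_{k-1}^{-1}R_{\Z}=R_{\Z}\circ\theta^{k-1}$. By the chain rule and Lemma \ref{l:exclude},
\begin{align}
H(R_n)&=H(X_1,\dots,X_n)-H(X_1,\dots,X_n|R_n)\notag\\
&=\sum_{k=1}^n\big[H(X_k)-H(X_k|R_n,X_1,\dots,X_{k-1})\big]\ \ge\ n\,c_s\,\Pb(s\notin R_{\Z}).
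\label{e:lower}
\end{align}
Thus (1) forces $\Pb(s\notin R_{\Z})=0$. By (\ref{e:prod}), condition (2) holds with $x=s$ or with
$x=s^{-1}$.

\medskip
\noindent{\bf Part (2)$\Rightarrow$(3).}
Let $S$ be transient and put $K=\{y:F(y)=1\}$. By (2), $K\ne\{e\}$. The set $K$ has two properties.
\begin{enumerate}
\item[(a)] If $y\in K\setminus\{e\}$ and $s\in\supp\mu$, then $s^{-1}y\in K$ and $ys^{-1}\in K$. This
follows from (\ref{e:harm}) and $F\le1$.
\item[(b)] If $y,y^{-1}\in K$, then $y=e$. Otherwise the walk would a.s.\ reach $y$ and then return
to $e$.
\end{enumerate}
Write any $y\in K\setminus\{e\}$ as a shortest product $s_1\cdots s_m$ of elements of $\supp\mu$.
No nonempty block of consecutive letters has product $e$. So by (a) we can remove letters one at a
time from either end without leaving $K$, and every $s_i$ lies in $(K\cap\supp\mu)\setminus\{e\}$.
This set has just one element $b$: if $b'$ also belongs to it, then $b^{-1}b'$ and its inverse lie
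in $K$ by (a), and $b'=b$ by (b). Hence $K\subset\{e,b,b^2,\dots\}$. By (a), $s^{-1}b\in K$ for
every $s\in\supp\mu$, which gives
\[
\supp\mu\subset\{a^{-1},e,a,a^2,\dots\},\qquad\text{where }a=b^{-1}.
\]
Thus $a$ generates $G$, which is infinite by transience. Identify $G$ with $\Z$ and $a$ with $1$.
Since $F(-1)=1$, the strong Markov property gives $\inf_{n\ge0}S_n=-\infty$ a.s. The strong law
excludes $\E X_1\in(0,\infty]$, and the Chung--Fuchs theorem excludes $\E X_1=0$. So $\E X_1<0$.

\medskip
\noindent{\bf Part (3)$\Rightarrow$(4).}
Recall that a tail event of a sequence $(Y_n)$ can be written as $\{(Y_n)_n\in C\}$, where
membership in the measurable set $C$ is unaffected by changing finitely many terms.

If $S$ is recurrent, it is a concatenation of i.i.d.\ excursions from $e$. Permuting finitely many
of them changes only finitely many of the $\Gamma_n$. By the Hewitt--Savage law,
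\begin{equation}\label{e:trivial}
\cT_\infty\text{ is trivial for a recurrent walk.}
\end{equation}
Then $\cG_\infty$ is trivial and $R_\infty$ is a.s.\ constant, so (4) holds.

Now let $S$ escape to $-\infty$ without left jump. Put $\eta=\max_{n\ge0}S_n$ and $m_n=\min R_n$.
Almost surely $S_n\to-\infty$, and the walk skips no site on its way down. So, in terms of integer
intervals, $R_\infty=(-\infty,\eta]$ and $R_n=[m_n,\eta]$ for all large $n$. A tail event
$\{(Z_n)_n\in C\}$ therefore agrees a.s.\ on $\{\eta=j\}$ with
\[
E_j=\{S_n\to-\infty\}\cap\big\{([m_n,j],S_n)_n\in C\big\}.
\]
When $S_n\to-\infty$, permuting finitely many steps changes only finitely many of the pairs
$(m_n,S_n)$. By the Hewitt--Savage law, $\Pb(E_j)\in\{0,1\}$ for each $j\ge0$. Hence
$\cG_\infty=\sigma(\eta)=\sigma(R_\infty)$ modulo null sets.

It remains to compare the two conditional entropies. The sets $A=R_\infty$ and
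$B=R_\infty\circ\theta$ have the same discrete law $p$. Let $q$ be their joint law and $f=-\ln p$.
The nonnegative variables $\ln[p(B)/q(A,B)]$ and $\ln[p(A)/q(A,B)]$ have the finite means $H(A|B)$
and $H(B|A)$. So their difference $f(A)-f(B)$ is integrable, and dominated convergence gives
\[
H(A|B)-H(B|A)=\E[f(A)-f(B)]=\lim_{t\to\infty}\E\big[f(A)\wedge t-f(B)\wedge t\big]=0 .
\]

\medskip
\noindent{\bf Part (4)$\Rightarrow$(1).}
Again write $A=R_\infty$ and $B=R_\infty\circ\theta$. For any walk, (\ref{e:AB}) and the
independence of $X_1$ and $B$ give
\begin{align*}
H(X_1)&=H(X_1,A|B)=H(A|B)+H(X_1|A,B),\\
H(X_1,\eps|A)&=H(X_1,B|A)=H(B|A)+H(X_1|A,B).
\end{align*}
Subtracting, we obtain
\begin{equation}\label{e:chain}
H(X_1)-H(X_1,\eps|A)=H(A|B)-H(B|A).
\end{equation}
Under (4), the right side is $0$, and the left side is $h_R(\mu)$ by Theorem \ref{t:formula}.
\qed

\section{Proof of Theorem \ref{t:trace}}\label{s:trace}

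By Theorem \ref{t:formula}, $h_\Gamma(\mu)=H(X_1)-H(X_1|\cT_\infty)$. For a recurrent walk this is
$0$ by (\ref{e:trivial}). For a transient walk, choose $t$ with $\Pb(X_1=t,\ \eps=0)>0$, and choose
$s\in\supp\mu\setminus\{t\}$. Let $E$ be the event that $S$ never crosses the edge $(e,s)$. It
belongs to $\cT_\infty$, rules out $X_1=s$, and contains $\{X_1=t,\ \eps=0\}$. Lemma
\ref{l:exclude} gives $h_\Gamma(\mu)\ge c_s\Pb(E)>0$.
\qed

\section{Some Related Results}\label{s:related}

\subsection{Two More Equivalent Conditions}

The bound (\ref{e:lower}) leads to a geometric form of the criterion. It also shows that the first
half of condition (4) implies the second.

\begin{thm}
Conditions {\rm(1)--(4)} are equivalent to each of the following.
\begin{enumerate}
\item[{\rm(5)}] $R_{\Z}=G$ almost surely.
\item[{\rm(6)}] $H(R_\infty\circ\theta\,|\,R_\infty)=H(R_\infty\,|\,R_\infty\circ\theta)$.
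\end{enumerate}
\end{thm}
\Proof
If $S$ is recurrent, then $R_\infty$ is a.s.\ constant by (\ref{e:trivial}). By (\ref{e:AB}) this
constant set is invariant under left multiplication by $\supp\mu$, so it is $G$. If $S$ escapes to
$-\infty$ without left jump, then $(S_n)_{n\in\Z}$ goes from $+\infty$ to $-\infty$ and skips no
site on its way down. Thus (3) implies (5). Clearly (4) implies (6). It remains to deduce (2) from
(5) and from (6), and we may assume that $S$ is transient. For (5) this is immediate from
(\ref{e:prod}).

For (6), put $A_k=R_\infty\circ\theta^k$ and $D=H(A_0|A_1)-H(A_1|A_0)$. By (\ref{e:chain}),
$D=H(X_1)-H(X_1,A_1|A_0)$. The variables $X_1,\dots,X_k,A_k$ determine $A_0,\dots,A_{k-1}$, and
$(X_1,\dots,X_{k-1})$ is independent of $(X_k,A_k,A_{k-1})$. Hence
\[
H(X_1,\dots,X_n,A_n|A_0)=\sum_{k=1}^nH(X_k,A_k|X_1,\dots,X_{k-1},A_{k-1})=nH(X_1,A_1|A_0),
\]
and therefore
\[
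nD=\big[H(X_1,\dots,X_n)-H(X_1,\dots,X_n|A_0)\big]-H(A_n|X_1,\dots,X_n,A_0).
\]
Fix $s\in\supp\mu\setminus\{e\}$. The bracket is at least $nc_s\Pb(s\notin R_{\Z})$, by the argument
for (\ref{e:lower}) with $R_\infty$ in place of $R_n$. Given $X_1,\dots,X_n$ and $A_0$, the set
$A_n$ is determined by the indicators of the $n$ events $S_j\in\{S_n,S_{n+1},\dots\}$, $0\le j<n$.
The $j$-th event has probability $\Pb(S_m=e\text{ for some }m\ge n-j)$, which tends to $0$ as
$n-j\to\infty$ by transience. So the entropies of these indicators add up to $o(n)$, and
$D\ge c_s\Pb(s\notin R_{\Z})$. If $D=0$, then (2) follows from (\ref{e:prod}).
\qed

\subsection{Block Formula and Almost Sure Convergence}

For $k\ge1$, repeat the proof of Theorem \ref{t:formula} with $(X_1,\dots,X_k)$ in place of $X_1$ and
$Z_{n-k}\circ\theta^k$ in place of $Z_{n-1}\circ\theta$. Take for $\eps_n$ the vector of indicators
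of $S_j\in\{S_k,\dots,S_n\}$, $0\le j<k$. Given $X_1,\dots,X_k$ and $R_\infty$, the limit of $\eps_n$
and the set $R_\infty\circ\theta^k$ determine each other. We obtain \cite[Theorem 2.2]{CXZ}:
\[
k\,h_R(\mu)=H(X_1,\dots,X_k)-H(X_1,\dots,X_k,R_\infty\circ\theta^k\,|\,\cG_\infty).
\]

Finally, let $p_n$ and $q_n$ be the laws of $R_n$ and $Z_n$, and put $f_n=-\ln q_n(Z_n)$. As in
\cite{CXZ}, $f_{n+m}\le f_n+f_m\circ\theta^n$, because $Z_{n+m}$ is a function of the independent
variables $Z_n$ and $Z_m\circ\theta^n$. Kingman's theorem \cite{K} states that a nonnegative
integrable sequence with this property, over an ergodic $\theta$, satisfies
$f_n/n\to\lim_n\E f_n/n$ a.s. The limit here is $h_R(\mu)$. The same argument applies to
$\Gamma_n$, with limit $h_\Gamma(\mu)$. The ratio $p_n(R_n)/q_n(Z_n)$ is at least $1$ and has mean at
most $n+1$. By Markov's inequality and the Borel--Cantelli lemma it is a.s.\ eventually below $n^3$.
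So $-n^{-1}\ln p_n(R_n)\to h_R(\mu)$ a.s.\ as well, which completes \cite[Theorem 2.1]{CXZ}.

\end{document}
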